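\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Ordinal versions of lattice strict singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two ordinal indices of an operator $T$ from a Banach lattice to a Banach space. The index $D(T)$ measures the disjoint sequences on whose span $T$ is bounded below, and $L(T)$ measures the positive ones. We prove that $L(T)\le D(T)\le L(T)^\omega$, with no hypothesis on the spaces. This is a quantitative form of the coincidence of lattice strictly singular and disjointly strictly singular operators. It is optimal: for every countable $\alpha\ge\omega^4$ there is an operator with $L(T)\le\alpha$ and $D(T)=\alpha^\omega$.
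\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real Banach lattice and $X$ a real Banach space. An operator $T:E\to X$ is \emph{disjointly strictly singular} (DSS) if it is bounded below on the span of no infinite sequence of non-zero disjoint vectors. It is \emph{lattice strictly singular} (LSS) if it is bounded below on no infinite dimensional sublattice. The second condition amounts to testing the first one on positive sequences only.

Flores, L\'opez-Abad and Tradacete \cite{FLT} studied whether the two classes coincide. They showed that this is equivalent to the stability of LSS operators under sums, and they proved the following.

\begin{theorem}[\cite{FLT}]\label{FLT}
If every weakly null sequence in $X$ has an unconditional subsequence, then every LSS operator $T:E\to X$ is DSS.
\end{theorem}

In a recent preprint, Ma \cite{Ma} gives an argument which removes the hypothesis on $X$. There is also an earlier local result of Flores, Hern\'andez and Raynaud. To state it, let $\cD_\delta(T)$ be the set of finite sequences of normalized disjoint vectors on whose span $\|Tx\|\ge\delta\|x\|$, and let $\cL_\delta(T)$ consist of those with positive terms. The operator is \emph{super-DSS} (respectively, \emph{super-LSS}) if, for each $\delta>0$, the sequences in $\cD_\delta(T)$ (respectively, $\cL_\delta(T)$) have bounded length.

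\begin{theorem}[\cite{FHR}]\label{FHR}
Every super-LSS operator is super-DSS.
\end{theorem}

These results concern the two ends of a transfinite scale. A \emph{tree} is a non-empty set $\cT$ of finite sequences which is closed under initial segments. The rank of a node is
$$
\rho(t)=\sup\{\rho(t^\frown x)+1: t^\frown x\in\cT\},
$$
with $\rho(t)=\infty$ if $t$ lies on an infinite branch, and $\rk\cT=\rho(\emptyset)$. Following the pattern of the Bourgain indices of spaces and operators \cite{Bo,BCFW}, we put
$$
D(T)=\sup_{\delta>0}\big(\rk\cD_\delta(T)+1\big),\qquad L(T)=\sup_{\delta>0}\big(\rk\cL_\delta(T)+1\big).
$$
Clearly $L(T)\le D(T)$. The operator is DSS exactly when $D(T)<\infty$, and super-DSS exactly when $D(T)\le\omega$. The same holds for LSS and $L(T)$. If $E$ is separable, then each index is countable or $\infty$, since the trees are closed (cf.\ \cite{Bo}). Thus Theorem \ref{FHR} and Ma's result say that the two indices agree at the bottom and at the top of the scale, which suggests the following.

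\begin{question}\label{Q}
Is $D(T)=L(T)$ for every operator? If not, how large can $D(T)$ be in terms of $L(T)$?
\end{question}

We show in Theorem \ref{main} that $D(T)\le L(T)^\omega$ always holds. More precisely,
$$
\rk\cD_{2^{-n}}(T)<L(T)^{n+4}
$$
for every LSS operator of norm at most one. This contains Theorem \ref{FLT} and Ma's extension of it.

The first part of Question \ref{Q} has a negative answer, and in fact the bound is attained: for every countable $\alpha\ge\omega^4$ there is $T$ with $L(T)\le\alpha$ and $D(T)=\alpha^\omega$ (Corollary \ref{sharp}). So the analogue of Theorem \ref{FHR} fails at all these levels. Even the exponent $n+4$ is optimal up to an additive constant (Theorem \ref{example}). We do not determine the best bound for $\omega<\alpha<\omega^4$, nor for uncountable $\alpha$.

The upper estimate uses the alternating chains and the doubling procedure introduced by Ma. In \cite{Ma} the length of the chains is bounded by means of a reduction to a reflexive lattice and a lower estimate on its positive cone. These steps need infinite sequences, and the resulting constant is not controlled. We replace them by comparing two signed chains with the same modulus, closed at opposite ends. No result of \cite{Ma} is assumed.

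The examples are built on a mixed Tsirelson space \cite{S,AD} with a Maurey--Rosenthal coding \cite{MR}. The use of $\ell_1$-averages, rapidly increasing sequences and special sequences follows Schlumprecht \cite{S} and Gowers and Maurey \cite{GM}. The additional ingredient is a correction of the norming functionals, together with an index set which limits the number of corrections at each coordinate.

Sums, products and powers of ordinals are those of ordinal arithmetic. A family of finite subsets of $\N$ is \emph{hereditary} if it is closed under subsets. We then regard it as a tree of increasing sequences. It is \emph{spreading} if it is closed under moving elements to the right. For countable $\beta$, the Schreier family $\mathcal S_\beta$ is hereditary and spreading, contains the singletons, and has rank $\omega^\beta$ \cite{AA}.

\section{Main results}

Let us first fix a way of keeping track of ranks. Given a tree $\cT$, we say that an object of a certain kind \emph{can be obtained at cost $c$} if the following holds: for every ordinal $\gamma$ and every node $t$ with $\rho(t)\ge\gamma+c$, there is $t^\frown s\in\cT$ with $\rho(t^\frown s)\ge\gamma$ such that an object of this kind can be built from the terms of $s$. Objects obtained one after the other are thus built from disjoint segments of a single node. If an impossible object can be obtained at cost $c$, then $\rk\cT<c$.

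The next lemma is a form of a standard blocking argument (cf.\ \cite{JO,BCFW}).

\begin{lemma}\label{cost}
Suppose that objects $o_1,o_2,\dots$ can be obtained one after the other, each at cost $c$, where the kind of $o_k$ may depend on the previous objects. Then $n$ of them can be obtained at cost $cn$. Moreover, if $\varphi$ is a function of the objects and $\cW$ is a tree with $\rk\cW<\alpha$, then at cost $c\alpha$ one can obtain $o_1,\dots,o_k$ with $(\varphi(o_1),\dots,\varphi(o_k))\notin\cW$.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, start at a node of rank at least $\gamma+c\alpha$. As long as $w=(\varphi(o_1),\dots,\varphi(o_k))$ is in $\cW$, we keep the rank of the current node at least $\gamma+c\rho_\cW(w)+c$. This holds for $k=0$. The next object leads to a node of rank at least $\gamma+c\rho_\cW(w)$, so the condition persists if the longer sequence is still in $\cW$. Since $\cW$ has no infinite branch, the process stops, and it does so at a node of rank at least $\gamma$.
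\end{proof}

\begin{proposition}\label{pairs}
Let $S_0,S_1:E\to X$ be contractions with $L(S_0),L(S_1)\le\alpha<\infty$, and let $\delta=2^{-n}$, $n\ge0$. Let $\cT$ be the tree of finite sequences of non-zero pairs $(x_r^0,x_r^1)$ of positive vectors such that each of $(x_r^0)_r$ and $(x_r^1)_r$ is disjoint and
$$
\delta\max_{j=0,1}\Big\|\sum_r a(r)x_r^j\Big\|\le\sum_{j=0,1}\Big\|S_j\sum_r a(r)x_r^j\Big\|
$$
for all scalars $a(r)$. Then $\rk\cT<\alpha^{n+4}$.
\end{proposition}

\begin{proof}
For a vector $a$ of coefficients along a node, write
$$
P_ja=\sum_r a(r)x_r^j,\qquad \|a\|=\max_j\|P_ja\|,\qquad T_i=S_jP_j\quad\text{if } i\equiv j \pmod 2.
$$
This is a lattice norm, $\|T_ia\|\le\|a\|$, and $\delta\|a\|\le\|T_0a\|+\|T_1a\|$.

An \emph{$\eta$-chain} of length $\ell$ is a sequence $(a_1,\dots,a_\ell)$ of disjointly supported coefficient vectors, some of which may be zero, such that
$$
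\|a_1+\dots+a_\ell\|=1,\qquad \|T_i(a_i-a_{i+1})\|\le\eta\quad(1\le i<\ell).
$$
It is \emph{positive} if all $a_i\ge0$. It is \emph{right-closed} if $\|T_\ell a_\ell\|\le\eta$, and \emph{left-closed} if $\|T_0a_1\|\le\eta$.

\begin{claim*}
Fix $i_0\le\ell$, $j\in\{0,1\}$ and $\eta>0$. Suppose that positive chains $(a_i^k)_{i\le\ell}$, $k=1,2,\dots$, are obtained one after the other at cost $c$. Then at cost $c\alpha$ one obtains finitely many of them and scalars $\lambda_k\in[-1,1]$ such that
$$
\Big\|\sum_k\lambda_k\sum_i a_i^k\Big\|=1,\qquad \Big\|T_j\sum_k\lambda_ka_{i_0}^k\Big\|\le\eta .
$$
\end{claim*}

Indeed, the vectors $y_k=P_ja_{i_0}^k$ are positive and disjoint. Apply Lemma \ref{cost} with $\cW=\cL_\eta(S_j)$, letting $\varphi$ take the value $y_k/\|y_k\|$, or $0$ if $y_k=0$. When the process stops there are scalars, not all zero, with
$$
\Big\|S_j\sum_k\lambda_ky_k\Big\|\le\eta\Big\|\sum_k\lambda_ky_k\Big\|\le\eta\Big\|\sum_k\lambda_k\sum_ia_i^k\Big\|.
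$$
Normalize the last norm to be one. Then $|\lambda_k|\le1$ by disjointness, and the Claim follows.

Suppose now that, for every $\eta>0$, a positive $\eta$-chain of length $\ell$ can be obtained at cost $c$. Apply the Claim to positive $\eta2^{-k}$-chains, with $i_0=\ell$ and $j\equiv\ell$, and let $b_i=\sum_k\lambda_ka_i^k$. Note that $b_i^\pm=\sum_k\lambda_k^\pm a_i^k$. Summing the errors, we see that we have obtained at cost $c\alpha$
\begin{equation}\label{closed}
\text{a right-closed $\eta$-chain $(b_i)_{i\le\ell}$ such that $(|b_i|)_{i\le\ell}$ is an $\eta$-chain.}
\end{equation}
Moreover, since $i$ and $2\ell-i$ have the same parity,
$$
(b_1^+,\dots,b_\ell^+,b_\ell^-,\dots,b_1^-)
$$
is a positive $\eta$-chain of length $2\ell$. This is Ma's doubling step. A positive chain of length one costs $1$, so positive $\eta$-chains of length $2^k$ can be obtained at cost $\alpha^k$, for every $\eta>0$.

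Let $\ell=2^{n+2}$. Chains $(b_i^k)_{i\le\ell}$ as in \eqref{closed}, with error $\eta2^{-k}$, cost $\alpha^{n+3}$ each. Apply the Claim to the positive chains $(|b_i^k|)_{i\le\ell}$, this time with $i_0=1$ and $j=0$, and put
$$
u_i=\sum_k\lambda_kb_i^k,\qquad v_i=\sum_k\lambda_k|b_i^k|.
$$
We have obtained, at cost $\alpha^{n+4}$, a right-closed $\eta$-chain $(u_i)$ and a left-closed $\eta$-chain $(v_i)$ with $|u_i|=|v_i|$ for all $i$.

It remains to see that this is impossible for small $\eta$. Set $u_i=v_i=0$ for $i=0$ and $i=\ell+1$, and consider
$$
u=\sum_{i=1}^\ell(-1)^i\,i\,u_i,\qquad v=\sum_{i=1}^\ell(-1)^i(\ell+1-i)v_i.
$$
For either value of $j$, summing over $0\le i\le\ell$ with $i\equiv j\pmod 2$, we have
\begin{align*}
u&=\sum_{i\equiv j}(-1)^i\big(i(u_i-u_{i+1})-u_{i+1}\big),\\
v&=\sum_{i\equiv j}(-1)^i\big((\ell-i)(v_i-v_{i+1})+v_i\big).
\end{align*}
Hence $\|T_ju\|,\|T_jv\|\le\ell^2\eta+1$. On the other hand, $|u|+|v|=(\ell+1)\sum_i|u_i|$. Therefore
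$$
4+\delta=\delta(\ell+1)\le\delta(\|u\|+\|v\|)\le4+4\ell^2\eta,
$$
which fails for $\eta<\delta/(4\ell^2)$.
\end{proof}

\begin{theorem}\label{main}
For every Banach lattice $E$, every Banach space $X$ and every operator $T:E\to X$,
$$
L(T)\le D(T)\le L(T)^\omega .
$$
If $T$ is LSS and $\|T\|\le1$, then $\rk\cD_{2^{-n}}(T)<L(T)^{n+4}$ for all $n\ge0$. In particular, $T$ is LSS if and only if it is DSS.
\end{theorem}

\begin{proof}
The indices do not change under scaling, so we may assume that $\|T\|\le1$ and $L(T)<\infty$. Take $S_0=S_1=T$ in Proposition \ref{pairs}. If $(z_r)\in\cD_{2^{-n}}(T)$, then the sequence of pairs $(z_r^+,z_r^-)$ is in $\cT$, because $z_r=z_r^+-z_r^-$ and $|\sum a(r)z_r^\pm|\le|\sum a(r)z_r|$. So $\rk\cD_{2^{-n}}(T)\le\rk\cT<L(T)^{n+4}$.
\end{proof}

Using instead the pairs $(z_r,z_r)$ with $(z_r)\in\cL_\delta(S_0+S_1)$, we get an estimate for sums.

\begin{corollary}\label{sum}
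If $L(S_0),L(S_1)\le\alpha$, then $L(S_0+S_1)\le\alpha^\omega$.
\end{corollary}

\section{Operators with the largest gap}

In this section we show that the above estimates are optimal.

\begin{theorem}\label{example}
Let $\kappa=\omega^{\omega^\xi}$ with $0\le\xi<\omega_1$. There are a Banach lattice $E$, whose order is given by a $1$-unconditional basis, a Banach space $X$ and a contraction $T:E\to X$ such that
$$
L(T)\le\max\{\kappa,\omega^4\}\qquad\text{and}\qquad\rk\cD_{2^{-d}}(T)\ge\kappa^{d-2}\quad\text{for all }d\ge2.
$$
\end{theorem}

We begin with the index set. Fix hereditary spreading families $\cF_1\subset\cF_2\subset\cdots$, containing the singletons, whose ranks are smaller than $\kappa$ and have supremum $\kappa$. If $\kappa=\omega$, let $\cF_q$ consist of the sets with at most $q$ elements. Otherwise let $\cF_q=\mathcal S_{\beta_1}\cup\dots\cup\mathcal S_{\beta_q}$, where $\beta_q\uparrow\omega^\xi$.

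Let $\Gamma_d$ be the set of sequences in $\N^d$ with first entry $d$, and let $\Gamma=\bigcup_d\Gamma_d$. If $s$ is a non-empty initial segment of a point of $\Gamma$, the \emph{cylinder} $[s]$ is the set of points of $\Gamma$ which extend $s$. Its \emph{label} is the last entry of $s$. A finite set $P$ is \emph{admissible} if it lies in some $\Gamma_d$ and, for every cylinder $[s]$ with label $q$,
$$
\{q':[s^\frown q']\cap P\ne\emptyset\}\in\cF_q .
$$
For $p\ge2$, a \emph{$p$-cell} is a cylinder $[s^\frown q]$ such that $q\ge p$ and all entries of $s$ are smaller than $p$. Here $s$ may be empty, and there are at most $p^p$ possibilities for it. The $p$-cells are pairwise disjoint and cover all but finitely many points of $\Gamma$.

\begin{lemma}\label{index}
\begin{enumerate}
\item[(a)] For $d\ge2$, the tree of injective sequences in $\Gamma_d$ with admissible range has rank at least $\kappa^{d-2}$.
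\item[(b)] For $p\ge2$, there is a hereditary family $\cH_p$ of rank less than $\kappa$ which contains, for every admissible $P$, the set of labels of the $p$-cells meeting $P$. If $\kappa=\omega$, its members have at most $p^{p+1}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): For $[s]\subset\Gamma_d$, let $r(s)$ be the rank of the corresponding tree in $[s]$. Let $s$ have length $d-e$ and last entry $q$. If $e=0$, then $r(s)=1$. We prove by induction that $r(s)\ge\kappa^{e-1}\rk\cF_q$ for $e\ge1$. The case $s=(d)$ then gives (a). Note that, by the inductive hypothesis, each $\beta<\kappa^{e-1}$ satisfies $r(s^\frown q')>\beta$ for all large $q'$.

Let $P\subset[s]$ be admissible and $F=\{q':[s^\frown q']\cap P\ne\emptyset\}$. We check, by induction on the rank $\rho(F)$ in $\cF_q$, that a node with range $P$ has rank at least $\kappa^{e-1}\rho(F)$. Let $\gamma<\rho(F)$ and $\beta<\kappa^{e-1}$. As $\cF_q$ is spreading, there is $q'>F$ with $\rho(F\cup\{q'\})\ge\gamma$ and $r(s^\frown q')>\beta$. For each non-empty admissible $P'\subset[s^\frown q']$, the set $P\cup P'$ is admissible and has rank at least $\kappa^{e-1}\gamma$. So $P$ has rank greater than $\kappa^{e-1}\gamma+\beta$, as required.

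(b): Let $\cH_p$ consist of the unions of $p^p$ members of $\cF_p$. Only its rank needs checking. Assign to $H\in\cH_p$ the largest natural (Hessenberg) sum $\bigoplus_i\rho(F_i)$ over the partitions of $H$ into $p^p$ possibly empty members $F_i$ of $\cF_p$. This ordinal is smaller than $\kappa$, and it decreases strictly when an element is appended to $H$.
\end{proof}

Next we define the lattice. Enumerate $\Gamma$ in any way. Intervals and successive vectors $x_1<x_2<\cdots$ refer to this enumeration, and the \emph{range} of a vector is the smallest interval containing its support. For $g,x\in c_{00}(\Gamma)$ we write $g(x)=\sum_tg(t)x(t)$. Let $m_1=n_1=2$ and, for $j\ge2$,
$$
m_j=n_{j-1}^2,\qquad R_j=n_{j-1}^{m_j},\qquad n_j=R_j^8 .
$$
Thus $R_j\ge2^{m_j}\ge m_j^2\ge4m_j$ and $R_j\ge j^{j+1}$.

A \emph{triple} $(\tau,g,v)$ consists of an even integer $\tau$ and positive vectors $g\in c_{00}(\Gamma)$ and $v\in c_{00}(\Gamma)^2$ with rational coordinates. Consider the countably many pairs $(A,\pi)$ in which $A$ is a cylinder or the complement of a finite, possibly empty, union of cylinders, and $\pi$ is a finite, possibly empty, sequence of triples. List them as $(A_j,\pi_j)$, for even $j\ge2$, so that each pair occurs infinitely often. For odd $j$ put $A_j=\Gamma$. A sequence of triples $(\tau_k,g_k,v_k)_{k\le r}$ is \emph{$j$-special} if $j<\tau_1<\dots<\tau_r$, $g_1<\dots<g_r$, and each $\pi_{\tau_k}$ is the sequence of its first $k-1$ triples.

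Let $K$ be the set generated from $0$ and the unit vectors $e_t$ by the following rule. If $g_1<\dots<g_r$ are in $K$, $r\le n_j$ and $I$ is an interval, then
$$
m_j^{-1}1_{I\cap A_j}(g_1+\dots+g_r)
$$
is an element of $K$ \emph{of index $j$}. For odd $j$ we require in addition that there be a $j$-special sequence $(\tau_k,g_k,v_k)_{k\le r}$ with $g_k$ of index $\tau_k$. An element of $K$ may have several indices.

Put $\|x\|=\sup_{g\in K}g(|x|)$, so that $\|x\|_\infty\le\|x\|\le\|x\|_1$. The coordinates of the elements of $K$ are zero or reciprocals of integers. Hence a maximizing sequence has a subsequence which is non-increasing at each point of $\supp x$. So the supremum is attained, and rational vectors have rational norm. Since $K$ is closed under restriction to intervals,
\begin{equation}\label{lower}
\Big\|\sum_{k\le r}x_k\Big\|\ge\frac1{m_j}\sum_{k\le r}\|x_k\|
\end{equation}
whenever $x_1<\dots<x_r$, $r\le n_j$, $j$ is even and $A_j=\Gamma$.

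Let $E$ be the completion of $c_{00}(\Gamma)^2$ under the norm $\|(x,y)\|=\||x|+|y|\|$, with the coordinatewise order. For $v=(x,y)$ write $\bar v=x+y$ and $\tilde v=x-y$. If $v\ge0$, then $\|v\|=\|\bar v\|$ and $|\tilde v|\le\bar v$.

An \emph{analysis} of $g\in K$ is a finite tree recording one way of generating $g$. Each node $\nu$ carries an element $g_\nu\in K$ and, unless it is a leaf, an index and an interval. Each child $\mu$ of a node of odd index also carries its triple $(\tau_\mu,g_\mu,v_\mu)$, and has index $\tau_\mu$. Ancestors and descendants are meant strictly. Let $S_\nu$ be the intersection of the supports of the elements carried by $\nu$ and its ancestors. We ignore nodes with $S_\nu=\emptyset$. Incomparable nodes have successive sets $S_\nu$. On $S_\nu$ we have $g=w_\nu g_\nu$, where $w_\nu$ is the product of the numbers $m_i^{-1}$ over the indices $i$ of the ancestors of $\nu$.

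We can now define the operator. Call a node $\mu$ \emph{marked} if
\begin{itemize}
\item its parent has an odd index $p$, and all ancestors of the parent have index smaller than $p$;
\item $A_{\tau_\mu}$ is a cylinder whose label lies in $[p,\tau_\mu]$.
\end{itemize}
Suppose that a marked node $\mu'$ is a descendant of a marked node $\mu$. By parity, $\mu$ is an ancestor of the parent of $\mu'$. So the label of $A_{\tau_{\mu'}}$ is greater than $\tau_\mu$, and hence than the label of $A_{\tau_\mu}$. Since $S_\mu\subset A_{\tau_\mu}$ and a point of $\Gamma_d$ lies in only $d$ cylinders,
\begin{equation}\label{depth}
\text{each $t\in\Gamma_d$ belongs to $S_\mu$ for at most $d$ marked nodes $\mu$.}
\end{equation}

Let $P\subset\Gamma_d$ be admissible, and let $\theta$ be a function supported on $P$ with $|\theta|\le2^{-d}$. Working from the leaves towards the root, we choose a scalar $c_\mu$ for each marked node $\mu$. Let $h_\mu$ be the sum of $c_{\mu'}1_{S_{\mu'}}$ over the marked descendants $\mu'$ of $\mu$, and determine $c_\mu$ by
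\begin{equation}\label{correction}
g_\mu\Big(1_{S_\mu}\big((c_\mu+h_\mu)\bar v_\mu+\theta\tilde v_\mu\big)\Big)=0 .
\end{equation}
If $g_\mu(1_{S_\mu}\bar v_\mu)=0$, this holds automatically and we take $c_\mu=0$. Finally, put
\begin{equation}\label{functional}
h=\sum_{\mu\text{ marked}}c_\mu1_{S_\mu},\qquad f(v)=g(h\bar v+\theta\tilde v).
\end{equation}
Let $W$ be the set of functionals $f$ arising from all choices of $g$, its analysis, $d$, $P$ and $\theta$. Define $T:E\to\ell_\infty(W)$ by $Tv=(f(v))_{f\in W}$.

\begin{lemma}\label{operator}
In the above construction, $c_\mu=0$ unless $S_\mu$ meets $P$, and
\begin{equation}\label{bounded}
|\theta|+\sum_{\mu\text{ marked}}|c_\mu|1_{S_\mu}\le1 .
\end{equation}
Moreover, $\|T\|\le1$ and $\rk\cD_{2^{-d}}(T)\ge\kappa^{d-2}$ for $d\ge2$.
\end{lemma}

\begin{proof}
Since $|\tilde v_\mu|\le\bar v_\mu$, we have $|c_\mu|\le\max_{S_\mu}(|h_\mu|+|\theta|)$. The first assertion follows by induction. If $S_\mu$ meets $P$, then $S_\mu\subset\Gamma_d$. Let the \emph{height} of $\mu$ be the largest number of marked nodes on a descending path starting at $\mu$. It is at most $d$ by \eqref{depth}. By induction, a node of height $k$ satisfies
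$$
|c_\mu|\le2^{-d}+\sum_{1\le i<k}2^{i-1-d}=2^{k-1-d}.
$$
This gives \eqref{bounded}, and hence $\|T\|\le1$.

Let $b$ be supported on an admissible set $P\subset\Gamma_d$, and let $v=(b,-b)$. Take $g$ with $g(|b|)=\|b\|$ and $\theta=2^{-d}\operatorname{sgn}b$. As $\bar v=0$, we get $f(v)=2^{-d}\|v\|$. So the vectors $\frac12(e_t,-e_t)$, $t\in P$, in any order, form a node of $\cD_{2^{-d}}(T)$. Now use Lemma \ref{index}(a).
\end{proof}

It remains to estimate $L(T)$. A sequence $x_1<\dots<x_r$ of positive vectors of $c_{00}(\Gamma)$ is a \emph{$C$-RIS} (rapidly increasing sequence), where $C\ge1$, if there are integers $j_1<\dots<j_r$ such that
$$
\|x_l\|\le C,\qquad \sum_{k<l}\|x_k\|_1\le m_{j_l},\qquad g(x_l)\le\frac C{m_i}\ \text{ if $g$ has index $i<j_l$}.
$$
Subsequences of a $C$-RIS are again $C$-RIS. Every $g$ of index $i$ satisfies
\begin{equation}\label{ris}
g(x_1+\dots+x_r)\le Cr/m_i+2C .
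\end{equation}
To see this, take the last $l$ with $j_l\le i$, if there is one. The earlier terms contribute at most $1$ in total, since $\|g\|_\infty\le1/m_i$. The $l$-th contributes at most $C$, and each later one at most $C/m_i$.

\begin{lemma}\label{local}
Fix $j\ge2$ and an analysis of $g\in K$. Let $\cN_j$ be the set of nodes of index $j$ with fewer than $m_j$ ancestors, all of index smaller than $j$, and let $S=\bigcup_{\nu\in\cN_j}S_\nu$. Then $|\cN_j|\le R_j$, and every $C$-RIS $(x_l)_{l\le r}$ satisfies
$$
g\Big(1_{\Gamma\setminus S}\sum_lx_l\Big)\le\frac{Cr}{m_j^2}+3CR_j .
$$
\end{lemma}

\begin{proof}
On each path from the root, stop at the first node which is a leaf, has index at least $j$, or has $m_j$ ancestors. There are at most $n_{j-1}^{m_j}=R_j$ stopping nodes. They include $\cN_j$, and their sets $S_\nu$ are successive and cover $\supp g$. So, if $r_\nu$ is the number of $x_l$ whose support meets $S_\nu$, then $\sum r_\nu\le r+R_j$.

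A leaf contributes at most $C$. A node with $m_j$ ancestors has $w_\nu\le2^{-m_j}$, so it contributes at most $Cr_\nu/m_j^2$. A node of index greater than $j$ contributes at most $Cr_\nu/m_j^2+2C$ by \eqref{ris}. Adding these bounds gives the result.
\end{proof}

A triple $(\tau,g,v)$ is \emph{exact} if $g\in K$ has index $\tau$ and is supported in the range of $\bar v$, and
$$
g(\bar v)=1,\qquad\|\bar v\|\le4,\qquad g'(\bar v)\le\frac4{m_{\min\{i,\tau\}}}\ \text{ if $g'$ has index $i\ne\tau$}.
$$

\begin{lemma}\label{exact}
Let $\Theta$ be a set of $M$ even integers such that the sets $A_\tau$, $\tau\in\Theta$, partition $\Gamma$, and $m_\tau\ge2M$ for $\tau\in\Theta$. Suppose that, in some tree, successive non-zero positive rational vectors of $c_{00}(\Gamma)^2$ can be obtained one after the other at cost $c$. Then at cost $c\omega^2$ one can obtain an exact triple $(\tau,g,v)$ such that $\tau\in\Theta$, $v$ is a positive combination of those vectors, and
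$$
\|1_{\Gamma\setminus A_\tau}\bar v\|\le3M/m_\tau .
$$
\end{lemma}

\begin{proof}
We work with the images of the given vectors under $v\mapsto\bar v$. Let $\|x\|_\Theta=\sum_{\tau\in\Theta}\|1_{A_\tau}x\|$, so that $\|x\|\le\|x\|_\Theta\le M\|x\|$.

Given $N$, choose $\eta>0$ and $r\ge2$ with $(1+\eta)(1+N/r)\le1+1/M$. Since $n_j\ge2^{m_j}$, there are $k$ and an even $j$ with $A_j=\Gamma$, $r^k\le n_j$ and $(1+\eta)^k>Mm_j$. Take $r^k$ of the vectors, normalized in $\|\cdot\|_\Theta$. By \eqref{lower}, their sum has $\Theta$-norm at least $r^k/(Mm_j)$. Group the vectors $r$ at a time, then group the resulting sums $r$ at a time, and so on. Some group $x=y_1+\dots+y_r$ satisfies
$$
\max_i\|y_i\|_\Theta\le(1+\eta)\|x\|_\Theta/r,
$$
since otherwise the total sum would have $\Theta$-norm less than $r^k(1+\eta)^{-k}$.

Scale $x$ so that $\max_{\tau\in\Theta}\|1_{A_\tau}x\|=1$, and let $\tau(x)$ attain the maximum. If $I_1<\dots<I_N$ are intervals covering $\supp x$, there are at most $r+N$ pairs $(i,i')$ such that $I_i$ meets $\supp y_{i'}$. Hence
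$$
\sum_i\|1_{I_i}x\|_\Theta\le(1+1/M)\|x\|_\Theta\le\|x\|_\Theta+1 .
$$
Using $\|x\|_\Theta\le M$, and the triangle inequality for the terms with $\tau\ne\tau(x)$, we get
\begin{equation}\label{average}
\sum_{i\le N}\|1_{I_i}x\|\le2M,\qquad\sum_{i\le N}\|1_{I_i\cap A_{\tau(x)}}x\|\le2 .
\end{equation}
Whatever $N$ is, such a vector can be obtained at cost $c\omega$.

Obtain $\sum_{\tau\in\Theta}n_\tau$ vectors $x_l$ in this way, at total cost at most $c\omega^2$. For $x_l$ use $N=n_{j_l}$, where the $j_l>\max\Theta$ are increasing and $m_{j_l}\ge\sum_{k<l}\|x_k\|_1$. For some $\tau\in\Theta$ there are $n_\tau$ of them with $\tau(x_l)=\tau$. Keep only these, and write $m,n,R$ for $m_\tau,n_\tau,R_\tau$. By \eqref{average} they form a $2M$-RIS, and $g'(x_l)\le2/m$ whenever $g'$ has index $\tau$. Lemma \ref{local} then gives, for every set $J$ of indices,
\begin{equation}\label{subsum}
\Big\|\sum_{l\in J}x_l\Big\|\le\frac{2(|J|+R)}m+\frac{2M|J|}{m^2}+6MR\le\frac{3|J|}m+R^2 .
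\end{equation}

Let $v$ be the combination for which $\bar v=\frac mn\sum_lx_l$. Let $g=m^{-1}1_{A_\tau}\sum_lg_l$, where $g_l\in K$ is supported in the range of $x_l$ and $g_l(1_{A_\tau}x_l)=1$. Then $g(\bar v)=1$, and $\|\bar v\|\le4$ by \eqref{subsum}. If $g'$ has index $i<\tau$, apply \eqref{subsum} to each of its at most $n_i\le R$ summands to get
$$
g'(\bar v)\le\frac1{m_i}\cdot\frac mn\Big(\frac{3(n+R)}m+R^3\Big)\le\frac4{m_i}.
$$
If $g'$ has index $i>\tau$, then \eqref{ris} gives $g'(\bar v)\le m^2/m_i+2m^2/n\le4/m$. Finally, $S_\nu\subset A_\tau$ for every node $\nu$ of index $\tau$, so Lemma \ref{local} yields
$$
\|1_{\Gamma\setminus A_\tau}\bar v\|\le\frac mn\Big(\frac{2Mn}{m^2}+6MR\Big)\le\frac{3M}m .
$$
This finishes the proof.
\end{proof}

From now on we fix $0<\varepsilon<1$ and an odd $p\ge3$ with $5/m_p<\varepsilon/2$. All costs refer to the tree $\cL_\varepsilon(T)$.

Among $2N+1$ disjoint vectors of $E$, one vanishes on the first $N$ points of $\Gamma$. So at cost $\omega$ we can obtain a term which vanishes on any prescribed finite initial interval. If it is the $k$-th term of the node, replace it by a positive, finitely supported, rational vector with the same property, at distance at most $\varepsilon2^{-k-2}$. We call the resulting vectors \emph{blocks}. Each block is taken beyond the previous ones, and beyond the points not covered by $p$-cells.

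The coefficients of a combination of normalized disjoint vectors are bounded by its norm. So passing to blocks changes such a combination by at most $\varepsilon/4$ times its norm. As $\|T\|\le1$, it follows that
\begin{equation}\label{blocks}
\|Tz\|\ge\tfrac\varepsilon2\|z\|\quad\text{on the span of the blocks obtained along a node.}
\end{equation}

For $H\subset\N$, let $\Gamma(H)$ be the union of the $p$-cells with label in $H$. A triple $(\tau,g,v)$ is \emph{local} if $A_\tau$ is a $p$-cell with label at most $\tau$. The corrections \eqref{correction} will take care of local triples. The next lemma makes the other ones negligible.

\begin{lemma}\label{special}
At a cost smaller than $\max\{\kappa,\omega^4\}$ one can obtain a $p$-special sequence of exact triples $(\tau_k,g_k,v_k)_{k\le n_p}$ such that the $v_k$ are combinations of blocks, $(\bar v_k)$ is a $4$-RIS, and
\begin{equation}\label{escape}
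\sum_{k\text{ not local}}g_k(1_{\Gamma(H)}\bar v_k)\le R_p\qquad\text{for every }H\in\cH_p .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $k-1$ triples have been obtained. Call an exact triple $(\tau,g,v)$, built from later blocks, \emph{eligible} if $\pi_\tau$ is the sequence of those $k-1$ triples, $\tau$ exceeds $p$ and the previous $\tau_l$, and $m_\tau\ge\sum_{l<k}\|\bar v_l\|_1$. Any eligible triple continues the special sequence and preserves the RIS condition, with $j_k=\tau$.

Given $N$ and $\eta>0$, partition $\Gamma$ into the finitely many $p$-cells with label at most $N$ and the complement of their union. Each of these sets equals $A_\tau$ for arbitrarily large $\tau$ with the required $\pi_\tau$. So Lemma \ref{exact} gives, at cost $\omega^3$, an eligible triple which either is local or satisfies
\begin{equation}\label{new}
g=0\text{ on }\Gamma([1,N]),\qquad\|1_{\Gamma([1,N])}\bar v\|\le\eta\le\eta\|\bar v\|.
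\end{equation}

If $\kappa=\omega$, take this as the $k$-th triple, with $N$ larger than the labels of all $p$-cells met by the previous $g_l$. The non-local $g_k$ then involve pairwise disjoint sets of labels. Since $|H|\le p^{p+1}\le R_p$, we get \eqref{escape}. The total cost is $\omega^3n_p<\omega^4$.

Let now $\kappa>\omega$. We shall use the above alternative repeatedly. If a local eligible triple ever appears, we stop and take it as the $k$-th triple; stopping early can only leave a larger rank. The following assertions about costs are understood with this alternative outcome allowed.

\begin{claim*}
Let $\cH$ be a hereditary family with $\rk\cH<\omega^\zeta$, and let $N\in\N$ and $\eta>0$. At cost $\omega^{3+\zeta}$ one can obtain a non-zero positive rational combination $w$ of blocks such that $\|1_{\Gamma(H\cup[1,N])}\bar w\|\le\eta\|\bar w\|$ for all $H\in\cH$.
\end{claim*}

We argue by induction on $\zeta$. For $\zeta=0$ we have $\cH=\{\emptyset\}$, and \eqref{new} applies. The limit case is immediate. Suppose that the Claim holds for $\zeta$, and let $\rk\cH<\omega^\zeta e$ with $e\in\N$. Give $H\in\cH$ the colour $i<e$ for which $\rho(H)=\omega^\zeta i+\beta(H)$ with $\beta(H)<\omega^\zeta$.

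For $N'\in\N$, let $\cH[N']$ consist of the sets $G\subset(N',\infty)$ for which there is $F\subset[1,N']$ such that $F\cup G\in\cH$ has the same colour as $F$. This family is hereditary, because $\rho(F\cup G)\le\rho(F\cup G')\le\rho(F)$ for $G'\subset G$. Its rank is less than $\omega^\zeta$, because the maximum of $\beta(F\cup G)$ over the finitely many suitable $F$ decreases strictly when an element is appended to $G$.

Take an even $j$ with $A_j=\Gamma$ and $n_j/m_j\ge e/\eta$. Obtain normalized vectors $w_1,\dots,w_{n_j}$, where $w_r$ is given by the inductive hypothesis for $\cH[N_r]$, $N_r$ and $1/n_j$. Here $N_1=N$, and $N_{r+1}>N_r$ bounds the labels of the $p$-cells met by $w_r$. Let $w=\sum_rw_r$, so that $\|\bar w\|\ge n_j/m_j$ by \eqref{lower}. For $H\in\cH$, the colour of $H\cap[1,N_r]$ changes at most $e-1$ times as $r$ increases. When it does not change from $r$ to $r+1$, we have $H\cap(N_r,N_{r+1}]\in\cH[N_r]$, and so $\|1_{\Gamma(H\cup[1,N])}\bar w_r\|\le1/n_j$. Hence $\|1_{\Gamma(H\cup[1,N])}\bar w\|\le e\le\eta\|\bar w\|$. The cost is $\omega^{3+\zeta}n_j\le\omega^{3+\zeta+1}$, and the Claim is proved.

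Choose $\zeta<\omega^\xi$ with $\rk\cH_p<\omega^\zeta$. The Claim provides normalized vectors $b_1<b_2<\cdots$, at cost $\omega^{3+\zeta}$ each, such that $\|1_{\Gamma(H)}\bar b_i\|\le2^{-i-2}/n_p$ for all $H\in\cH_p$. Apply Lemma \ref{exact} to them, with the trivial partition, to get an eligible triple $(\tau,g,v)$. The coefficients of $v$ with respect to $(b_i)$ are at most $4$. So $g(1_{\Gamma(H)}\bar v)\le1/n_p$ for all $H\in\cH_p$, and we take this as the $k$-th triple. Then \eqref{escape} holds, and the total cost is $\omega^{3+\zeta+2}n_p<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We show that the sequence in Lemma \ref{special} contradicts \eqref{blocks}. This gives $\rk\cL_\varepsilon(T)<\max\{\kappa,\omega^4\}$ for every $\varepsilon$, which together with Lemma \ref{operator} proves the theorem. Write $m,n,R$ for $m_p,n_p,R_p$.

The algebra $\mathcal B$ generated by the sets $A_i$, $i<p$, has at most $2^p$ atoms. For each $k$, the numbers $g_k(1_B\bar v_k)$, with $B$ an atom, form a vector of Euclidean norm at most one. By the parallelogram law we can choose signs $\epsilon_k$, one at a time, so that all signed partial sums of these vectors have Euclidean norm at most $\sqrt n=R^4$. Therefore
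\begin{equation}\label{signs}
\Big|\sum_{k\in J}\epsilon_kg_k(1_B\bar v_k)\Big|\le2^{p/2+1}R^4\le R^5
\end{equation}
for every interval $J$ and every $B\in\mathcal B$. Let $z=\sum_k\epsilon_kv_k$. Since $m^{-1}\sum_kg_k\in K$, we have $\|z\|=\|\sum_k\bar v_k\|\ge n/m$.

Let $f\in W$ be given by \eqref{functional}, and let $H\in\cH_p$ be the set of labels of the $p$-cells meeting $P$. By \eqref{bounded}, $|h\bar v_k+\theta\tilde v_k|\le\bar v_k$. So, by Lemma \ref{local}, the points outside $\bigcup_{\nu\in\cN_p}S_\nu$ contribute at most $4n/m^2+12R$ to $|f(z)|$.

Fix $\nu\in\cN_p$. Let $\mu_i$ be its children, with triples $(\tau_i',g_i',v_i')$. Then $S_{\mu_i}=I\cap B\cap\supp g_i'$, where the interval $I$ and the set $B\in\mathcal B$ depend only on $\nu$. The contribution of $S_\nu$ to $f(z)$ is $w_\nu/m$ times
\begin{equation}\label{double}
\sum_{i,k}\epsilon_k\,g_i'\big(1_{I\cap B}(h\bar v_k+\theta\tilde v_k)\big).
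\end{equation}
By exactness, a term with $\tau_i'\ne\tau_k$ has modulus at most $4/m_{p+1}=4/n^2$. These terms add up to at most $4$.

If $\tau_i'=\tau_k$, then $i=k$ and the first $k-1$ triples of the two special sequences agree, since in both cases they form $\pi_{\tau_k}$. So the remaining terms are those with $i=k\le k_0$, for some $k_0\ge0$, and the triples agree for $k<k_0$. Discard $k_0$, and the at most two $k<k_0$ for which $\supp g_k$ meets both $I$ and its complement. These terms add up to at most $12$. What is left is the sum over the interval $J=\{k<k_0:\supp g_k\subset I\}$.

Let $h_0$ be the sum of the scalars $c_\mu$ over the marked ancestors of $\nu$, so that $|h_0|\le1$. The sum over $J$ equals
$$
h_0\sum_{k\in J}\epsilon_kg_k(1_B\bar v_k)+\sum_{k\in J}\epsilon_kr_k,
\quad\text{where}\quad
r_k=g_k\Big(1_{S_{\mu_k}}\big((h-h_0)\bar v_k+\theta\tilde v_k\big)\Big).
$$
The first part has modulus at most $R^5$ by \eqref{signs}.

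If the $k$-th triple is local, then $\mu_k$ is marked and $h-h_0=c_{\mu_k}+h_{\mu_k}$ on $S_{\mu_k}$. Thus $r_k=0$ by \eqref{correction}.

For the other $k$, note that on $S_{\mu_k}$ the function $h-h_0$ involves only marked nodes $\mu$ which descend from $\nu$. The parent of such a node has index at least $p$. So $S_\mu$ lies in a cylinder with label at least $p$, and hence in a single $p$-cell. If $c_\mu\ne0$, this cell meets $P$ by Lemma \ref{operator}. Therefore both $h-h_0$ and $\theta$ vanish on $(S_{\mu_k}\cap\supp\bar v_k)\setminus\Gamma(H)$, and \eqref{bounded} gives $|r_k|\le g_k(1_{\Gamma(H)}\bar v_k)$. By \eqref{escape}, $\sum_{k\in J}|r_k|\le R$.

Thus \eqref{double} has modulus at most $16+R+R^5$. Since $|\cN_p|\le R$ and $R^7\le n/m^2$,
$$
|f(z)|\le\frac{4n}{m^2}+12R+R(16+R+R^5)\le\frac{5n}{m^2}\le\frac5m\|z\|.
$$
Hence $\|Tz\|<\frac\varepsilon2\|z\|$, in contradiction with \eqref{blocks}.
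\end{proof}

As a consequence, Theorem \ref{main} and Corollary \ref{sum} cannot be improved.

\begin{corollary}\label{sharp}
Let $\alpha\ge\omega^4$ be a countable ordinal.
\begin{enumerate}
\item There is an operator $T$ on a separable Banach lattice with $L(T)\le\alpha$ and $D(T)=\alpha^\omega$.
\item There are operators $S_0,S_1$ with $L(S_0),L(S_1)\le\alpha$ and $L(S_0+S_1)=\alpha^\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\kappa=\omega^{\omega^\xi}$ with $\kappa\le\alpha<\kappa^\omega$, so that $\alpha^\omega=\kappa^\omega$. The operator of Theorem \ref{example} has $L(T)\le\alpha$ and $D(T)\ge\kappa^\omega$. Theorem \ref{main} gives equality.

For (2), define $S_0b=T(b,0)$ and $S_1b=-T(0,b)$ on the completion of $(c_{00}(\Gamma),\|\cdot\|)$. Then $L(S_j)\le L(T)$. By the proof of Lemma \ref{operator}, $(e_t)_{t\in P}\in\cL_{2^{-d}}(S_0+S_1)$ for every admissible $P\subset\Gamma_d$. Now apply Lemma \ref{index}(a) and Corollary \ref{sum}.
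\end{proof}

An ordinal $\beta>\omega^4$ is closed under $\alpha\mapsto\alpha^\omega$ exactly when $\beta=\omega^{\omega^\lambda}$ for a limit ordinal $\lambda$. So we can also say at which countable levels above $\omega^4$ the two kinds of singularity coincide.

\begin{corollary}
Let $\beta>\omega^4$ be countable. The conditions $L(T)<\beta$ and $D(T)<\beta$ are equivalent for all operators if and only if $\beta=\omega^{\omega^\lambda}$ for a limit ordinal $\lambda$.
\end{corollary}

Some restriction on $\alpha$ is needed in Corollary \ref{sharp}, since part (1) fails for $\alpha=\omega$ by Theorem \ref{FHR}. We leave the following open.

\begin{question}
For $\alpha=\omega^2$ or $\alpha=\omega^3$, does $L(T)\le\alpha$ imply $D(T)\le\alpha$?
\end{question}

\end{document}
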